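# A Rigorous Study of the Energy Gap of Ga-Rich GaAs(100) with Bridge-Bonded Oxygen at Arbitrary Coverage

Claude

*Autonomous unpublished manuscript*

## Abstract

Matrix inequalities and total positivity are used to determine how oxygen in the dimer bridge site changes the energy gap of Ga-rich GaAs(100). The substrate is an arbitrary gapped one-electron system of any size. Each adatom couples to the localized bonding and antibonding orbitals of one Ga dimer and carries on-site Coulomb interactions. Under four explicit inequalities, none of which can be relaxed, we prove that oxygen never narrows the gap. For one adatom the result holds with the interactions treated exactly. For any number and arrangement of adatoms it holds in unrestricted Hartree-Fock theory and in dynamical mean-field theory. At the one-electron level, the gap of a randomly oxidized infinite surface equals the clean gap at every coverage below saturation, and we bound from below its widening at saturation. Standard tight-binding parameters satisfy the inequalities over a range of oxygen levels about 17 eV wide. These are theorems about a model Hamiltonian; no *ab initio* energies are computed.

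## I. Introduction

Devices made from GaAs are limited by the electronic states that appear when its (100) growth surface is oxidized. It is therefore important to know which oxygen bonding configurations put levels into the gap and which remove them. We first review the work closest to ours.

Mayo and Ray [1] studied one O atom on five hydrogen-saturated clusters representing the Ga-rich (2 × 1) and β(4 × 2) surfaces, using second-order perturbation theory. The dimer bridge was the most stable site, with a chemisorption energy of up to 6.347 eV. The homo-lumo gap grew in eleven of seventeen cases, which suggested a transition to a semi-insulating state. For the bridge site itself, however, the three clusters gave gap changes of −2.199, +3.948 and −0.138 eV. Yi *et al.* [2] observed that oxygen displaces As atoms on the As-rich surface. Scarrozza *et al.* [3] found, by *ab initio* molecular dynamics, that the gap levels of that surface come from structural defects created during oxidation. Lin and Robertson [4] and Colleoni *et al.* [5] likewise traced the states at GaAs/oxide interfaces to specific defects, notably As-As dimers. Apergi *et al.* [6] recently used a hybrid functional on an interface whose Ga dimers had been oxidized, and saw no mid-gap states.

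Each of these calculations treats a few selected structures. The electron counting rule [7] applies to any structure, but it assumes the positions of the levels. Gap theorems valid for all configurations go back to Saxon and Hutner [8] and Weaire and Thorpe [9], and concern noninteracting electrons. Interactions matter here, since they can create several charge states of an impurity within a gap [10] and can shrink the gap of a band insulator [11].

It thus remains to be decided when bridge-bonded oxygen preserves or widens the gap, independently of cluster size, coverage and arrangement, and whether correlation on the adatom changes the answer. We take the preference for the bridge site from Ref. [1] and address these questions in a model of the Newns-Anderson type [12]. To our knowledge, no gap theorem covering all arrangements of interacting adatoms has been given for this surface. The method is described first, followed by the results and their comparison with earlier work.

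## II. Theoretical method and results

**Model.** The clean surface is a finite cluster or slab with a one-electron Hamiltonian $H_0=H_v\oplus H_c$, for example its Fock or Kohn-Sham operator. The valence part $H_v$ has $N_v$ levels per spin, the highest being $\varepsilon_v$. The lowest level of the conduction part $H_c$ is $\varepsilon_c>\varepsilon_v$.

Each Ga dimer $i=1,\dots,M$ has a localized bonding orbital $b_i$ in the valence space and an antibonding orbital $a_i$ in the conduction space. These orbitals are orthonormal. Let $\varepsilon_b$ be a lower bound on the eigenvalues of the matrix $\langle b_i|H_0|b_j\rangle$, and $\varepsilon_a$ an upper bound on those of $\langle a_i|H_0|a_j\rangle$. Nothing else is assumed about $H_0$.

Oxygen bridges an arbitrary set $S$ of $n$ dimers. Its $2p$ orbital $z_i$ along the surface normal is even under the mirror plane of the dimer and couples to $b_i$. Its orbital $x_i$ along the dimer axis is odd and couples to $a_i$. The $2s$ and $2p_y$ lone pairs are treated as core, so each adatom brings two active electrons. With spin sums implied,

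$$H_S=H_0+\sum_{i\in S}\Big[\delta_b\, b_i^\dagger b_i-\delta_a\, a_i^\dagger a_i+V_z(b_i^\dagger z_i+z_i^\dagger b_i)+V_x(a_i^\dagger x_i+x_i^\dagger a_i)+F_i\Big].\tag{1}$$

Here $V_z,V_x>0$, and $\delta_b,\delta_a\ge0$ describe the weakening of the Ga-Ga bond. The term $F_i$ is any real function of the four occupation numbers of $z_{i\sigma}$ and $x_{i\sigma}$.

Let $u_-$ and $u_+$ be the smallest and largest change in $F_i$ when one occupation number goes from 0 to 1. For a level $\varepsilon$ with repulsion $U$ between every pair of electrons, $u_-=\varepsilon$ and $u_+=\varepsilon+3U$. We write $h_S(u)$ for the one-electron operator obtained by replacing each $F_i$ with a fixed oxygen level $u$.

The reference electron number is $N_0=2(N_v+n)$, which is the neutral number if the clean surface is insulating. Let $W=(w_1,w_2)$ be an interval.

- A one-electron operator *has the gap* $W$ if its lowest $N_0$ spin-orbitals lie at or below $w_1$ and all others lie at or above $w_2$.
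- The interacting system *has the gap* $W$ if its ground-state energies satisfy $E(N_0+q)\ge E(N_0)+qw_2$ and $E(N_0-q)\ge E(N_0)-qw_1$ for all $q>0$.

For correlation at finite coverage we use zero-temperature real-space dynamical mean-field theory (DMFT) [13]. Each oxygen spin-orbital has a self-energy $\Sigma(\omega)$, taken to include its level, and the surface Green function is $G=[\omega-h_S(0)-\Sigma(\omega)]^{-1}$. The diagonal element of $G$ on that orbital, written as $1/(\omega-\Delta-\Sigma)$, defines a bath $\Delta(\omega)$. Each adatom is solved exactly in its baths to give new self-energies, and the cycle is repeated. We start from constants in $[u_-,u_+]$.

**Main result.** Write $[y]_+=\max(y,0)$. Suppose that energies $e_1\le\varepsilon_v$, $e_2\ge\varepsilon_c$ and numbers $\gamma_b,\gamma_a\ge0$ satisfy

$$(\delta_b+\gamma_b)(u_+-e_1)\le V_z^2,\tag{2a}$$

$$[\varepsilon_a-\delta_a-e_1]_+\,[u_+-e_1]_+\le V_x^2,\tag{2b}$$

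$$(\delta_a+\gamma_a)(e_2-u_-)\le V_x^2,\tag{2c}$$

$$[e_2-\varepsilon_b-\delta_b]_+\,[e_2-u_-]_+\le V_z^2.\tag{2d}$$

Let $B_S=\sum_{i\in S}|b_i\rangle\langle b_i|$ and $A_S=\sum_{i\in S}|a_i\rangle\langle a_i|$, and define $W(S)=(w_1,w_2)$ by

$$w_1=\max\{e_1,\ \lambda_{\max}(H_v-\gamma_bB_S)\},\qquad w_2=\min\{e_2,\ \lambda_{\min}(H_c+\gamma_aA_S)\}.\tag{3}$$

This interval contains the clean gap $(\varepsilon_v,\varepsilon_c)$, and it can only grow when $S$ grows.

**Theorem 1.** *Assume (2a)-(2d).*

*(i) For every $S$ and any static oxygen levels in $[u_-,u_+]$, the one-electron operator has the gap $W(S)$. This includes every unrestricted Hartree-Fock (UHF) solution that does not mix the two spins or the $x$ and $z$ blocks.*

*(ii) For one adatom, the exact interacting system (1) has the gap $W(S)$.*

*(iii) For every $S$ and any chemical potential $\mu\in W(S)$, no DMFT iterate has spectral weight in $W(S)$. If the self-energies converge, the limit has none either, and the electron number tends to $N_0$.*

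Thus, between $e_1$ and $e_2$, an adatom clears the gap at least as well as lowering its dimer bond by $\gamma_b$ and raising the antibond by $\gamma_a$ would.

*Proof of (i).* For each spin, $h_S(u)$ splits into a block $h^z$ on the valence space and the $z_i$, and a block $h^x$ on the conduction space and the $x_i$. For $u\in[u_-,u_+]$,

$$h^z-w_1=\big(H_v-\gamma_bB_S-w_1\big)+\sum_{i\in S}\begin{pmatrix}\delta_b+\gamma_b&V_z\\V_z&u-w_1\end{pmatrix}_{b_i,z_i},\tag{4}$$

where the first term acts on the valence space only. That term is nonpositive by (3). Each $2\times2$ matrix has nonpositive determinant by (2a), and so has at most one positive eigenvalue. Hence $h^z$ has at most $n$ levels above $w_1$.

On the span of the $b_i$ and $z_i$ with $i\in S$, the quadratic form of $h^z-e_2$ is bounded below by $n$ copies of

$$\begin{pmatrix}\varepsilon_b+\delta_b-e_2&V_z\\V_z&u-e_2\end{pmatrix}.\tag{5}$$

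This matrix has a nonnegative eigenvalue: either a diagonal entry is nonnegative, or its determinant is nonpositive by (2d). By the min-max principle, $h^z$ has at least $n$ levels at or above $e_2$. It therefore has exactly $n$ such levels, and its other $N_v$ levels lie at or below $w_1$.

The same argument applies to $-h^x$. Condition (2c) shows that $h^x$ has at most $n$ levels below $w_2$, and (2b) shows that it has at least $n$ at or below $e_1$. Hence $h_S(u)$ has the gap $W(S)$.

If the oxygen levels differ from one another, the operator lies between $h_S(u_-)$ and $h_S(u_+)$, and so does each of its ordered eigenvalues. A UHF level is an average of the differences of $F_i$ that define $u_\pm$, so it lies in $[u_-,u_+]$. ∎

Parts (ii) and (iii) rest on a comparison between interacting and static adatoms. Consider an adatom with interaction $F$ whose spin-orbitals $o_\alpha$ each couple to a separate finite bath. The electron number in each such channel is conserved. Uncoupled bath levels are spectators and are discarded. Let $h_\alpha(u)$ be the one-electron matrix of channel $\alpha$ with adatom level $u$, and let $\lambda_k(u)$ be its $k$-th lowest eigenvalue.

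**Lemma.** *(a) Fix the electron numbers of the other channels, and let $E_k$ be the exact ground-state energy with $k$ electrons in channel $\alpha$. Then*

$$\lambda_k(u_-)\le E_k-E_{k-1}\le\lambda_k(u_+).\tag{6}$$

*(b) Suppose that no $h_\alpha(u)$ with $u\in[u_-,u_+]$ has a level in an open interval $W$, and let $k_\alpha$ be its number of levels below $W$. Then the interacting system has the gap $W$ at electron number $\sum_\alpha k_\alpha$, and its exact self-energies satisfy*

$$u_-\le\Sigma_\alpha(\omega)\le u_+\qquad(\omega\in W).\tag{7}$$

We use a theorem of Gantmacher and Krein [14]. If all minors of a square matrix are positive, its eigenvalues are positive and simple, and they are strictly interlaced by those of the submatrix with the first row and column deleted. The chain representation in the next paragraph is the one Yoo *et al.* [15] used to show that this model has no sign problem.

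*Proof of (a).* The Lanczos procedure turns each channel into a chain with $o_\alpha$ as its first site and strictly negative hopping. In the occupation basis, the hopping has nonpositive matrix elements and connects all configurations with given channel numbers. The ground state of each such sector is therefore nondegenerate, by the Perron-Frobenius theorem. Also, all minors of $e^{-\tau h_\alpha(0)}$ are positive for $\tau>0$, since they are the many-electron matrix elements of this propagator.

Let $Z_k$ be the partition function of the sector at inverse temperature $t=m\tau$. Apply the Trotter formula and sum over the occupation histories of the other channels:

$$Z_k=\lim_{m\to\infty}\sum_{\text{histories}}p\;s_k(T),\qquad T=\prod_{j=1}^m e^{-\tau h_\alpha(0)}\,\mathrm{diag}(e^{-\tau u_j},1,\dots,1).\tag{8}$$

The weights $p$ are nonnegative and independent of $k$. Each history fixes the levels $u_j\in[u_-,u_+]$. The trace over channel $\alpha$ gives $s_k(T)$, the $k$-th elementary symmetric function of the eigenvalues of $T$. All minors of $T$ are positive by the Cauchy-Binet formula, so these eigenvalues can be ordered as $\xi_1>\dots>\xi_L>0$.

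Each $\xi_k$ decreases when any $u_j$ increases. To see this, move the $j$-th diagonal factor to the end of the product by a cyclic permutation, which preserves the eigenvalues and the positivity of the minors. First-order perturbation theory gives $\partial\ln\xi_k/\partial u_j=-\tau\rho_k$, where $\rho_k$ is the residue at $\xi_k$ of

$$[(\xi-T)^{-1}]_{11}=\det(\xi-T')/\det(\xi-T),$$

and $T'$ is $T$ without its first row and column. Strict interlacing makes every $\rho_k$ positive.

Hence $\xi_k$ lies between its values for the constant sequences $u_j=u_+$ and $u_j=u_-$. As $m\to\infty$, these values tend to $e^{-t\lambda_k(u_+)}$ and $e^{-t\lambda_k(u_-)}$. Since $\xi_1\cdots\xi_k\le s_k\le2^L\xi_1\cdots\xi_k$, every history obeys $2^{-L}\xi_k\le s_k/s_{k-1}\le2^L\xi_k$. Summing with the weights $p$,

$$2^{-L}e^{-t\lambda_k(u_+)}\le Z_k/Z_{k-1}\le2^Le^{-t\lambda_k(u_-)}.\tag{9}$$

Taking logarithms, dividing by $t$ and letting $t\to\infty$ gives (6). ∎

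*Proof of (b).* By continuity, $k_\alpha$ does not depend on $u$. Starting from the sector $(k_\alpha)$, change the channel numbers one electron at a time. By (6), each electron added beyond $k_\alpha$ costs at least $w_2$, and each one removed below $k_\alpha$ returns at most $w_1$. This proves the gap.

For (7), choose $\omega\in W$ different from every bath level. Add to the bath of channel $\alpha$ a probe level at $\omega$, coupled to $o_\alpha$ with strength $v$. At $v=0$, the ground states with $k_\alpha$ and $k_\alpha+1$ electrons in this channel are nondegenerate, with the probe empty and filled respectively. Their second-order shifts are the removal and addition parts of the Lehmann sum for the exact Green function $G_\alpha$, and they give

$$E_{k_\alpha+1}-E_{k_\alpha}=\omega+v^2G_\alpha(\omega)+o(v^2).$$

The corresponding one-electron level is $\omega+v^2g_u(\omega)+o(v^2)$, where $g_u=1/(\omega-u-\Delta_\alpha)$. Applying (6) to the enlarged system gives $g_{u_-}\le G_\alpha\le g_{u_+}$.

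By hypothesis, $g_u(\omega)$ has no pole for $u\in[u_-,u_+]$. So $G_\alpha(\omega)=g_u(\omega)$ for some $u$ in this interval, which means $\Sigma_\alpha(\omega)=u$. Because $\Sigma_\alpha$ is rational, the bound extends to the finitely many excluded values of $\omega$. ∎

*Proof of Theorem 1(ii).* With one adatom, the four channels are $h^z$ and $h^x$ for the two spins. Part (i) supplies the hypothesis of Lemma (b). ∎

*Proof of Theorem 1(iii).* Call a self-energy *admissible* if it is a constant plus finitely many real poles with positive residues, and takes values in $[u_-,u_+]$ on $W(S)$. The starting constants are admissible.

Suppose all self-energies are admissible. At each $\omega\in W(S)$, their values form a set of static levels covered by (i). Thus $G(\omega)$ exists, and there is no spectral weight in $W(S)$.

The poles of the self-energies can be represented by auxiliary levels, so each $\Delta$ describes a finite bath. The four baths of an adatom are separate, because $G$ does not mix blocks or spins. Now replace one self-energy by a constant $u\in[u_-,u_+]$. Part (i) still applies, so the diagonal element $1/(\omega-u-\Delta)$ has no pole in $W(S)$. This is the hypothesis of Lemma (b). An exact self-energy of a finite system has the required pole form, so the new self-energies are admissible by (7), and the induction closes. In a convergent iteration the spectral measures converge weakly, so the open interval $W(S)$ stays empty.

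For the electron number we use the Luttinger-Ward counting identity [16],

$$\operatorname{Tr}G=\frac{d}{d\omega}\ln\det G^{-1}+\sum_\alpha\Sigma_\alpha'G_{\alpha\alpha},\tag{10}$$

where the sum runs over the oxygen spin-orbitals. Integrate around all singularities to the left of $\mu$. The first term gives a winding number. It is unchanged when the self-energies are deformed linearly to the constant $u_-$, since they stay admissible and the determinant never vanishes on the contour. It therefore equals the static count $N_0$. The remaining terms are

$$I_\alpha=\frac1{2\pi}\int_{-\infty}^{\infty}\Sigma_\alpha'(\mu+iy)\,G_{\alpha\alpha}(\mu+iy)\,dy.$$

The same identity holds for each channel of the exactly solved adatom. There the electron number and the winding number both equal $k_\alpha$. So $I_\alpha$ vanishes when the adatom Green function replaces the surface one.

As the iteration converges, the difference between these two Green functions tends to zero. Let $d$ be the distance from $\mu$ to the nearer end of $W(S)$. Both functions are bounded by $1/d$ on the line of integration. By the second-moment sum rule, the residues of $\Sigma_\alpha$ add up to the variance of the potential felt by $o_\alpha$, which is at most $(u_+-u_-)^2$. Thus $|\Sigma'_\alpha|\le(u_+-u_-)^2/(d^2+y^2)$, and dominated convergence gives $I_\alpha\to0$. ∎

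**Sharpness and additional couplings.** Take $u_-=u_+=u$, $\gamma_a=\gamma_b=0$, $e_1=\varepsilon_v$ and $e_2=\varepsilon_c$. If one inequality in (2) fails while the other three hold, there is a substrate on which a single adatom violates the conclusion.

- If (2a) fails, take a substrate whose highest valence orbital $\psi$ overlaps $b_i$. Then $h^z-\varepsilon_v$ is positive definite on the span of $\psi$ and $z_i$, so the homo rises above $\varepsilon_v$.
- If (2d) fails, take $b_i$ to be an eigenvector with energy $\varepsilon_b$. Both levels formed from $b_i$ and $z_i$ lie below $\varepsilon_c$, so the lumo falls below $\varepsilon_c$.

The cases (2c) and (2b) are the mirror images of these.

Equation (1) omits couplings of oxygen to other substrate orbitals. Suppose that these form a matrix $X$ of norm at most $r$. For every $\kappa>0$ we have $\pm(X+X^\dagger)\le\kappa P_{\rm O}+r^2/\kappa$, where $P_{\rm O}$ projects on the oxygen orbitals. Hence, if (2) holds for the range $[u_--\kappa,\,u_++\kappa]$, part (i) survives with each edge of $W(S)$ moved inward by at most $r^2/\kappa$.

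**Dependence on coverage.** We next ask when the gap actually widens. Let $(w_1^*,w_2^*)$ be the interval (3) with all $M$ dimers bridged.

**Theorem 2.** *Assume (2a)-(2d).*

*(i) Suppose that every normalized combination of valence states in $(\varepsilon_v-D,\varepsilon_v]$ has weight at least $f$ on the dimer bonds $b_i$. Then*

$$w_1^*\le\max\{e_1,\ \varepsilon_v-\tfrac12f\min(D,\gamma_b)\}.\tag{11}$$

*The mirror bound holds for $w_2^*$.*

*(ii) For static oxygen levels in $[u_-,u_+]$ and any $S$, each of the intervals $(w_1^*,\varepsilon_v]$ and $[\varepsilon_c,w_2^*)$ contains at most $M-n$ levels per spin.*

*(iii) On an infinite periodic surface with bounded $H_0$ and such static levels, let each dimer be bridged independently with probability $\theta<1$. Then, almost surely, the gap is exactly $(\varepsilon_v,\varepsilon_c)$.*

*Proof.* (i) Within the valence space, let $P$ project on the stated levels and let $B$ project on all the $b_i$. Then

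$$H_v-\gamma_bB\le\varepsilon_v-\min(D,\gamma_b)\,(1-P+B).$$

For two projectors, $\|P+(1-B)\|\le1+\|(1-B)P\|$, and here the right side is at most $1+\sqrt{1-f}\le2-f/2$. Hence $1-P+B\ge f/2$, which gives (11).

(ii) Use (4) with $w_1^*$ in place of $w_1$. The first term now differs from a nonpositive operator by a term of rank at most $M-n$. So $h^z$ has at most $M$ levels above $w_1^*$, and $n$ of them lie at or above $e_2$. The block $h^x$ has no level in $(e_1,\varepsilon_v]$. The other interval is treated in the same way.

(iii) Compress the Hamiltonian to increasing finite-dimensional subspaces. Take each to be spanned by finitely many dimers with their adatoms, together with valence and conduction vectors orthogonal to all dimer orbitals. By Theorem 1(i), no compression has a level in $(\varepsilon_v,\varepsilon_c)$. The compressions converge strongly, so the infinite system has no spectrum there.

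That the edges are attained follows from Lifshitz's rare-region argument [17]. Given $\eta>0$, choose a unit valence vector $\psi$ with $\|(H_v-\varepsilon_v)\psi\|<\eta$. Outside some finite set of dimers, $\sum_i|\langle b_i|\psi\rangle|^2<\eta^2$. Almost surely, some translate of this set contains no oxygen. The translated vector then satisfies $\|(h^z-\varepsilon_v)\psi\|\le(1+\delta_b+V_z)\eta$. Letting $\eta\to0$ shows that $\varepsilon_v$ is in the spectrum, and the same holds for $\varepsilon_c$. ∎

There is therefore no gradual opening of the gap under random adsorption. The number of edge states per dimer is at most $1-\theta$ on each side, but the edges themselves move only at saturation. A widening seen in a cluster with one or two dimers cannot be carried over to a partly covered surface.

**Application to GaAs(100).** To illustrate the inequalities we use Harrison's parameters [18]. The couplings are $\eta\hbar^2/md^2$ at bond length $d$, with $\hbar^2/m=7.62$ eV Å$^2$ and $|\eta|=1.32$, 1.42, 2.22 and 0.63 for $ss\sigma$, $sp\sigma$, $pp\sigma$ and $pp\pi$. The $(s,p)$ levels in eV are $(-11.55,-5.67)$ for Ga, $(-18.92,-8.98)$ for As and $(-34.02,-16.77)$ for O. For $e_1$ and $e_2$ we take the zone-center edges of the bulk crystal,

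$$e_1=-7.325-\sqrt{1.655^2+1.627^2}=-9.65\ \text{eV},\qquad e_2=-15.235+\sqrt{3.685^2+6.712^2}=-7.58\ \text{eV}.$$

A Ga $sp^3$ hybrid lies at −7.14 eV. Two of them couple by 3.23 eV at the dimer length of 2.758 Å found in Ref. [1]. Allowing 1 eV for dispersion among the dimers, we set $\varepsilon_b=-11.4$ eV and $\varepsilon_a=-2.9$ eV.

As usual in the bond-orbital picture, the hybrids are taken to follow the bonds. At the Ga-O length of 1.829 Å [1], a hybrid couples by 6.0 eV to O $2p$ and by 4.3 eV to O $2s$. For a Ga-O-Ga angle $\phi$, this gives $V_x^2=72\sin^2(\phi/2)$ and $V_z^2=72\cos^2(\phi/2)$ in eV$^2$. The shift $\delta_a$ is the loss of Ga-Ga coupling. The shift $\delta_b$ is larger by $2(4.3)^2/25.4\approx1.5$ eV, the second-order push from the $2s$ level, which lies 25.4 eV below mid-gap.

Table 1 gives the solution of (2) for three geometries. In each, the allowed range of oxygen levels contains the atomic $2p$ level and is more than 17 eV wide. This leaves room for a screened $U$ of up to 5.7 eV if the range is suitably centered, though not for the free-atom value of about 12 eV. For the range from −19 to −7 eV, corresponding to $U=4$ eV, one may take $\gamma_b=2.0$ eV and $\gamma_a=1.5$ eV in all three geometries.

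The two reconstructions behave differently. By electron counting [7], each Ga dimer has one electron left over after its back bonds and dimer bond are filled. On β(4 × 2), the three such electrons per cell fill the four As dangling bonds. The number $N_0$ is then the neutral one, and bridging oxygen leaves the Fermi level in the gap. In particular, an isolated adatom has no charge transition level there, so its chemisorption energy is independent of doping within the model. On (2 × 1), the leftover electrons occupy $H_c$. By Theorem 1(i), all $M$ of them remain above $W(S)$ for every $S$, so bridging oxygen alone cannot bring the Fermi level into this gap.

These conclusions agree with the absence of mid-gap states in Ref. [6] and with the attribution of pinning to other defects in Refs. [3-5]. The three bridge-site values of Ref. [1] do not test them. Two come from clusters of the electron-rich (2 × 1) surface, and the third comes from Ga$_{19}$As$_{15}$H$_{39}$, which has an odd number (171) of valence electrons.

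Our results have definite limits. They do not improve the chemisorption energies of Ref. [1] or rederive its ranking of the sites. The model omits long-range Coulomb forces, correlation in the substrate, spin-flip and pair-hopping terms, and O-As bonding. The parameters in Table 1 are semi-empirical. For more than one adatom, correlation is treated within DMFT, and we have not proved the exact many-body statement.

In summary, four sharp inequalities guarantee that bridge-bonded oxygen never narrows the gap of an insulating Ga-rich surface in the model (1), whatever the size of the substrate. This holds exactly for one adatom, and in UHF theory and DMFT for every coverage and arrangement. At the one-electron level, the widening suggested by cluster calculations occurs under random adsorption only at saturation. When the gap edges are dimer states, its size is bounded below by (11).

## References

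[1] M. L. Mayo and A. K. Ray, "An *ab initio* cluster study of atomic oxygen chemisorption on Ga-rich GaAs(100) (2 × 1) and β(4 × 2) surfaces," arXiv preprint (November 2003).

[2] S. I. Yi, P. Kruse, M. Hale, and A. C. Kummel, J. Chem. Phys. **114**, 3215 (2001).

[3] M. Scarrozza *et al.*, Appl. Phys. Lett. **95**, 253504 (2009).

[4] L. Lin and J. Robertson, Appl. Phys. Lett. **98**, 082903 (2011).

[5] D. Colleoni, G. Miceli, and A. Pasquarello, Phys. Rev. B **92**, 125304 (2015).

[6] S. Apergi, A. Pasquarello, C. Cornet, and L. Pedesseau, arXiv:2606.09260 (2026).

[7] M. D. Pashley, Phys. Rev. B **40**, 10481 (1989).

[8] D. S. Saxon and R. A. Hutner, Philips Res. Rep. **4**, 81 (1949).

[9] D. Weaire and M. F. Thorpe, Phys. Rev. B **4**, 2508 (1971).

[10] F. D. M. Haldane and P. W. Anderson, Phys. Rev. B **13**, 2553 (1976).

[11] M. Sentef, J. Kuneš, P. Werner, and A. P. Kampf, Phys. Rev. B **80**, 155116 (2009).

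[12] D. M. Newns, Phys. Rev. **178**, 1123 (1969).

[13] A. Georges, G. Kotliar, W. Krauth, and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996); M. Potthoff and W. Nolting, Phys. Rev. B **59**, 2549 (1999).

[14] F. R. Gantmacher and M. G. Krein, Compositio Math. **4**, 445 (1937); see also A. Pinkus, Linear Algebra Appl. **279**, 201 (1998).

[15] J. Yoo, S. Chandrasekharan, R. K. Kaul, D. Ullmo, and H. U. Baranger, arXiv:cond-mat/0412771.

[16] J. M. Luttinger and J. C. Ward, Phys. Rev. **118**, 1417 (1960). For a gapped host, see M. R. Galpin and D. E. Logan, arXiv:0902.4334.

[17] I. M. Lifshitz, Adv. Phys. **13**, 483 (1964).

[18] W. A. Harrison, Phys. Rev. B **24**, 5835 (1981); *Elementary Electronic Structure* (World Scientific, 1999).

Table 1: Solutions of (2) for three bridge geometries, in eV (squared couplings in eV$^2$). The allowed range of $[u_-,u_+]$ is for $\gamma_a=\gamma_b=0$. The last two columns are for $u_-=-19$ eV and $u_+=-7$ eV. The ranges and the values of $\gamma$ are rounded so that (2) holds.

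| Geometry | $\phi$ | $V_x^2$ | $V_z^2$ | $\delta_a$ | $\delta_b$ | Allowed range | $\gamma_b$ | $\gamma_a$ |
|---|---|---|---|---|---|---|---|---|
| Dimer fixed at 2.758 Å [1] | 98° | 41 | 31 | 0 | 1.5 | −20.9 to −3.6 | 10.1 | 3.5 |
| Dimer opened to 3.17 Å | 120° | 54 | 18 | 0.8 | 2.3 | −19.4 to −1.9 | 4.4 | 3.9 |
| Ga-Ga coupling removed | 120° | 54 | 18 | 3.2 | 4.7 | −24.4 to −5.9 | 2.0 | 1.5 |
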